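\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\e}{{\varepsilon}}

\title{Disproof of a conjecture of T\'afula on Sidon sequences for linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending a theorem of Erd\H os on infinite Sidon sequences, T\'afula
proved that if the coefficients of a linear form in $h$ variables cancel in
pairs and $|A\cap[1,x]|\gg x^{1/h}$, then the integers of $[-x,x]$ have on
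average $\gg\log x$ representations by the form with distinct variables in
$A$. He conjectured that this extends to all the forms whose coefficients
add up to zero.

We show that it extends to no other form. Whenever the coefficients do not
cancel in pairs, we find a sequence with $|A\cap[1,x]|\gg x^{1/h}$ whose
representation function has all its moments bounded and is
$O(\log|n|/\log\log|n|)$. For zero-sum forms, the gaps of this sequence have
the smallest possible order.

We also prove that, when the coefficients do cancel in pairs, T\'afula's
threshold $(x/\log x)^{1/h}$ is attained.
\end{abstract}

\section{Introduction}

Let $h\ge2$ and let $\bb=(b_1,\dots,b_h)$ be a vector of nonzero integers.
A \emph{representation} of an integer $n$ is a vector
$\bar y=(y_1,\dots,y_h)$ of pairwise distinct positive integers such that
$b_1y_1+\cdots+b_hy_h=n$. For a sequence of positive integers
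$A=\{a_1<a_2<\cdots\}$ we put $A(x)=|A\cap[1,x]|$ and
$$r_{A,\bb}(n)=\left|\{\bar y\in A^h \ | \ \bar y
\text{ is a representation of } n\}\right|.$$
For instance, $A$ is a Sidon sequence exactly when $r_{A,(1,-1)}(n)\le1$ for
all $n$. We call $\bb$ \emph{zero-sum} if $b_1+\cdots+b_h=0$, and
\emph{matched} if its coordinates can be arranged in pairs $c,-c$.

\smallskip

Suppose that $r_{A,\bb}$ is bounded on average, that is,
\begin{equation}\label{mean}
\sum_{|n|\le x}r_{A,\bb}(n)\ll x .
\end{equation}
Counting the vectors with entries in $A\cap[1,x]$ we get
$A(x)\ll x^{1/h}$. Erd\H os (see \cite{HR}) discovered that Sidon sequences
cannot keep up this rate of growth: they all satisfy
$\liminf A(x)/(x/\log x)^{1/2}<\infty$. Chen \cite{Ch} obtained the
corresponding result for $B_h$ sequences with $h$ even, and O'Bryant
\cite{OB} has recently studied the constants in these bounds. T\'afula
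\cite[Theorem 1.1]{T} showed that the theorems of Erd\H os and Chen come
from a fact about averages which holds for every matched vector.

\begin{theorem}[T\'afula]\label{taf}
Let $\bb$ be matched.
\begin{enumerate}
\item[(i)] If $A(x)/(x/\log x)^{1/h}\to\infty$, then
$\frac1x\sum_{|n|\le x}r_{A,\bb}(n)\to\infty$.
\item[(ii)] If $A(x)\gg x^{1/h}$, then
$\frac1x\sum_{|n|\le x}r_{A,\bb}(n)\gg\log x$.
\end{enumerate}
\end{theorem}

For an arbitrary zero-sum vector with $h\ge3$ he reached the same two
conclusions from hypotheses on the gaps \cite[Theorem 1.2]{T}: the first one
if
\begin{equation}\label{gaps}
a_{N+1}-a_N=o(N^{h-1}\log N),
\end{equation}
and the second one if $a_{N+1}-a_N\ll N^{h-1}$. This led him to conjecture
that a version of Theorem \ref{taf} holds for all zero-sum vectors. The
first open case was $\bb=(1,1,-2)$.

\smallskip

Our main result says that both parts of Theorem \ref{taf} are false for
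every vector which is not matched.

\begin{theorem}\label{main}
If $\bb$ is not matched, there is a sequence $A$ such that
\begin{enumerate}
\item[(i)] $A(x)\asymp x^{1/h}$ and $a_{N+1}-a_N\ll N^{h-1}\log N$;
\item[(ii)] $\sum_{|n|\le x}r_{A,\bb}(n)^q\ll_q x$ for every integer $q\ge1$;
\item[(iii)] $r_{A,\bb}(n)\ll\log|n|/\log\log|n|$ as $|n|\to\infty$.
\end{enumerate}
\end{theorem}

So the average stays bounded at the largest density that counting allows,
and even the maximum of $r_{A,\bb}$ on $[-x,x]$ is $o(\log x)$. The theorem
also shows that, for these vectors, the $o$ in (\ref{gaps}) cannot be
replaced by $O$, even if we add the hypothesis $A(x)\gg x^{1/h}$.

\smallskip

The logarithm in Theorem \ref{taf} appears because $\gg\log x$ dyadic ranges
above $x$ contribute $\gg x$ representations each. We choose the elements of
$A$ at random, with a small bias in their digits, in such a way that the
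$j$-th range above $x$ contributes only about $x/j^2$. The bias of a single
digit comes from a choice of Fourier phases. This idea is due to Fox, Pham
and Zhao \cite{FPZ} who, completing work of Saad and Wolf \cite{SW}, proved
that a linear equation over a finite field has the Sidorenko property only
when its coefficients cancel in pairs. In Section 2 we combine the digits
in a discrete Riesz product, and in Section 3 we pass from this weight to a
sequence.

\smallskip

Section 4 completes the picture by showing that the threshold in Theorem
\ref{taf}(i) is the right one.

\begin{theorem}\label{matched}
For every $\bb$, matched or not, there is a sequence with
$A(x)\gg(x/\log x)^{1/h}$ which satisfies (ii) and (iii) of Theorem
\ref{main}.
\end{theorem}

Thus the fastest growth that is compatible with (\ref{mean}) at all scales
is $(x/\log x)^{1/h}$ for matched vectors and $x^{1/h}$ for all the others.
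We do not claim that our representation functions are bounded. Whether a
zero-sum vector admits a sequence with $A(x)\gg x^{1/h}$ and $r_{A,\bb}$
bounded is a different question, which we leave open. By Theorem
\ref{main}, for a vector which is not matched it cannot be answered in the
negative by proving that some moment is unbounded.

\smallskip

Throughout, $B=|b_1|+\cdots+|b_h|$ and $e(\theta)=e^{2\pi i\theta}$. Implied
constants may depend on $\bb$ and on the weight or the sequence under
consideration.

\section{A weight built from the digits}

In this section $\bb$ is not matched. We begin with a single digit. We want
the value of the form to avoid the residues near $0$ without favouring any
other residue too much.

\begin{lemma}\label{digit}
There are a prime $M>\max(B,4^h)$, a number $0<\delta<1/9$ and two functions
$\phi:\Z_M\to[-1,1]$ and $F:\Z_M\to[-9,1]$, both with sum zero, with the
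following properties.
\begin{enumerate}
\item[(i)] $F(t)\le-8$ for all integers $t$ with $|t|\le B+1$.
\item[(ii)] If $\beta_1,\dots,\beta_h\in[0,1]$ and $d_1,\dots,d_h\in\Z_M$
are independent, with $\PP(d_i=d)=(1+\beta_i\phi(d))/M$, then
$$\PP(b_1d_1+\cdots+b_hd_h=t)=\frac{1+\delta\beta_1\cdots\beta_hF(t)}{M}
\qquad(t\in\Z_M).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\{\pm b_1,\dots,\pm b_h\}$. As $\bb$ is not matched, there is $v_0>0$
for which $c=|\{i\ |\ b_i=v_0\}|-|\{i\ |\ b_i=-v_0\}|$ is not zero. Put
$z_{\pm v_0}=e(\pm1/(2c))$ and $z_v=1$ for the other $v\in V$. Then
$z_{-v}=\overline{z_v}$ and
\begin{equation}\label{phase}
z_{b_1}\cdots z_{b_h}=z_{-b_1}\cdots z_{-b_h}=-1 .
\end{equation}

Let $T=2B^2+1$ and let $H=\{T^u-T^{u'}\ |\ 1\le u'<u\le10\}$. A sum
$\sum_u c_uT^u$ with integer coefficients $|c_u|<T$ vanishes only if all the
$c_u$ do. Hence $|H|=45$ and, for $\eta,\eta'\in H$ and integers $w,w'$,
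\begin{equation}\label{sep}
w\eta=w'\eta',\quad 0<|w|,|w'|\le B^2
\quad\Longrightarrow\quad \eta=\eta',\ w=w'.
\end{equation}
Take a prime $M>\max(2B^2T^{10},4^h)$, put $\rho=1/(45|V|)$ and
$\delta=10\rho^h\le1/810$, and define
$$\phi(d)=\rho\sum_{\eta\in H}\sum_{v\in V}z_v\,e(v\eta d/M),\qquad
F(t)=1-\frac1{10}\Big|\sum_{u=1}^{10}e(T^ut/M)\Big|^2 .$$
By (\ref{sep}) the numbers $v\eta$ are distinct and nonzero, and they remain
so modulo $M$. The functions $\phi$ and $F$ are real, have sum zero and take
values in the stated intervals. For fixed $t$ we have $F(t)\to-9$ as
$M\to\infty$, so (i) holds if $M$ is large enough.

To prove (ii), let $\xi\not\equiv0\pmod M$. The expectation of
$e(-\xi b_id_i/M)$ is $\beta_i\rho z_v$ if $b_i\xi\equiv v\eta$ with
$v\in V$ and $\eta\in H$, and is $0$ if there are no such $v,\eta$. Suppose
that $b_i\xi\equiv v_i\eta_i$ for every $i$. Then
$b_jv_i\eta_i\equiv b_iv_j\eta_j$, and by the size of $M$ these congruences
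are equalities. By (\ref{sep}), all the $\eta_i$ are equal to some $\eta$
and all the quotients $v_i/b_i$ are equal to some $\kappa$. Since $V$ is
finite and $\kappa V\subseteq V$, we have $\kappa=\pm1$, that is,
$\xi\equiv\pm\eta$. For these $90$ values of $\xi$ the product of the $h$
expectations is $-\rho^h\beta_1\cdots\beta_h$, by (\ref{phase}). Fourier
inversion now gives
$$M\,\PP(b_1d_1+\cdots+b_hd_h=t)
=1-\rho^h\beta_1\cdots\beta_h\sum_{u\ne u'}e\big((T^u-T^{u'})t/M\big),$$
and the last sum is $-10F(t)$.
\end{proof}

From now on integers are written in base $M$. We call $[M^k,M^{k+1})$ the
$k$-th block, and we put
$$K=\frac1{4\delta},\qquad \alpha_u=\min(1,K/u)^{1/h}\quad(u\ge1).$$

\begin{definition}\label{weight}
If $a=d_0+d_1M+\cdots+d_kM^k$ is in the $k$-th block, $k\ge1$, let
$$W_0(a)=\prod_{0\le j<k/2}\big(1+\alpha_{j+1}\phi(d_j)\big),\qquad
W_1(a)=W_0(a)\prod_{k/2\le j<k}\big(1+\alpha_{k-j}\phi(d_j)\big),$$
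$$\nu(a)=M^{k/h-k}\Big(W_1(a)+\frac{W_0(a)}k\Big).$$
For $a<M$ let $\nu(a)=0$.
\end{definition}

\begin{remark}
The term $W_1$ alone would be enough to disprove the conjecture. The term
$W_0/k$, which ignores the upper half of the digits, keeps the gaps short.
\end{remark}

Each factor has mean $1$, so the $k$-th block has total weight
$(M-1)M^{k/h}(1+1/k)$. Moreover $W_0$ and $W_1$ are at most
$\exp(2\sum_{u\le k}\alpha_u)=\exp(O(k^{1-1/h}))$. Therefore
\begin{equation}\label{size}
\sum_{a\le x}\nu(a)\asymp x^{1/h},\qquad
\nu(a)\ll_\e a^{1/h-1+\e}\quad\text{for every }\e>0.
\end{equation}

\begin{proposition}\label{expected}
Let $\Lambda(n)$ be the sum of $\nu(y_1)\cdots\nu(y_h)$ over all the
solutions of $b_1y_1+\cdots+b_hy_h=n$ in positive integers. Then
$$\Lambda(n)\ll\big(\log(|n|+2)\big)^{1/2}\qquad\text{and}\qquad
\sum_{|n|\le x}\Lambda(n)^q\ll_q x$$
for all integers $n$, all $x\ge1$ and all integers $q\ge1$.
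\end{proposition}

\begin{proof}
A \emph{pattern} $P$ is a choice of $k_1,\dots,k_h\ge1$ and
$\tau_1,\dots,\tau_h\in\{0,1\}$. We attach to it the numbers
$$k=\max_ik_i,\qquad l=\min_ik_i,\qquad s=k-l,\qquad
\omega=\prod_{i:\ \tau_i=0}\frac1{k_i},$$
and independent random integers $Y_1,\dots,Y_h$, where $Y_i$ lies in the
$k_i$-th block and has law proportional to $W_{\tau_i}$. Let
$L=b_1Y_1+\cdots+b_hY_h$. As
$M^{(k_1+\cdots+k_h)/h}\le M^{k-s/h}\le 4^{-s}M^k$, we have
\begin{equation}\label{patterns}
\Lambda(n)\ll\sum_P4^{-s}M^k\,\omega\,\PP(L=n).
\end{equation}

All the digits of the $Y_i$ are independent. For $j<k_i$, the $j$-th digit
$d_{ij}$ of $Y_i$ has law $(1+\beta_{ij}\phi)/M$, where
$\beta_{ij}=\alpha_{j+1}$ if $j<k_i/2$ and
$\beta_{ij}=\tau_i\alpha_{k_i-j}$ otherwise. For $0\le j<l$ put
$\pi_j=\beta_{1j}\cdots\beta_{hj}\in[0,1]$. Since $\alpha_u$ does not
increase with $u$,
\begin{equation}\label{piup}
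\pi_j\le\frac K{j+1}+\frac K{l-j}.
\end{equation}

Fix $m\ge1$. Let $\mathcal N_m$ be the set of integers with
$M^{m-1}\le|n|<M^m$, to which we add $0$ if $m=1$. Since
$|L|<BM^{k+1}<M^{k+2}$, only the patterns with $k\ge m-2$ matter for
$n\in\mathcal N_m$. All the constants below are independent of $m$ and $P$.

\bigskip

We start by bounding $\PP(L=n)$ for $n\in\mathcal N_m$. Let $E_j$ be the
event $L\equiv n\pmod{M^j}$, which depends only on the digits in the
positions below $j$. Fix these digits so that $E_j$ holds, and let
$L_j=\sum_ib_i\sum_{u<j}d_{iu}M^u$. Then $E_{j+1}$ holds if and only if
$$b_1d_{1j}+\cdots+b_hd_{hj}\equiv t\pmod M,\qquad
\text{where } t=\frac{n-L_j}{M^j}.$$
If $j<l$, this has probability $(1+\delta\pi_jF(t))/M$ by Lemma
\ref{digit}(ii). If $m\le j<l$, then $|t|\le B+1$ and the probability is at
most $e^{-8\delta\pi_j}/M$. If $l\le j<k$, it is at most $2/M$: take $i$
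with $k_i=k$ and note that, once the other digits are given, only one value
of $d_{ij}$ works. Multiplying these bounds for $\min(m,l)\le j<k$ we get
\begin{equation}\label{point}
\PP(L=n)\le2^sM^{-k}D_P(n)\exp\Big(-8\delta\sum_{m\le j<l}\pi_j\Big),
\end{equation}
where $D_P=D_{\min(m,l)}$ and $D_j(n)=M^j\,\PP(L\equiv n\bmod M^j)$.

\bigskip

Next we study the periodic function $D_P$ on all the integers. We have
$D_0=1$ and, by the computation above, for $j<l$
$$D_{j+1}(n)=D_j(n)\big(1+\delta\pi_jG_j(n)\big),\qquad
G_j(n)=\E\big(F(t)\mid E_j\big)\in[-9,1].$$
(As $9\delta<1$, all these $D_j(n)$ are positive.) With (\ref{piup}) this
gives
\begin{equation}\label{Dmax}
D_P(n)\le\exp\big(2\delta K(1+\log m)\big)=(em)^{1/2}.
\end{equation}
If we replace $n$ by $n+uM^j$, then $E_j$ and $D_j(n)$ do not change, while
$t$ becomes $t+u$. Since $F$ has sum zero, $G_j(n+uM^j)$ has mean zero over
$u=0,\dots,M-1$. Using $(1+z)^q\le1+qz+2^qz^2$ for $|z|\le1$, we see that
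the mean of $D_{j+1}^q$ over a period is at most $1+2^q\pi_j^2$ times the
mean of $D_j^q$. By (\ref{piup}), $\sum_j\pi_j^2\ll1$. As $M^m$ is a period
of $D_P$, it follows that
\begin{equation}\label{Dq}
\sum_{n\in\mathcal N_m}D_P(n)^q\ll_qM^m .
\end{equation}

\bigskip

By (\ref{patterns}) and (\ref{point}), for $n\in\mathcal N_m$ we have
\begin{equation}\label{mixture}
\Lambda(n)\ll\sum_{P:\ k\ge m-2}\gamma_PD_P(n),\qquad
\gamma_P=2^{-s}\omega\exp\Big(-8\delta\sum_{m\le j<l}\pi_j\Big).
\end{equation}
It remains to see that the sum of these $\gamma_P$ is bounded. Because
$8\delta K=2$, for integers $1\le u_1\le u_2$ we have
\begin{equation}\label{harmonic}
\exp\Big(-8\delta\sum_{u=u_1}^{u_2}\alpha_u^h\Big)\ll
\Big(\frac{u_1}{u_2}\Big)^2.
\end{equation}
There are at most $(2s+2)^h$ patterns with given $l$ and $s$. We distinguish
three cases.

\smallskip

If $l\le m$, then $k\ge m-2$ leaves at most $s+3$ values of $l$ for each
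$s$, and $\gamma_P\le2^{-s}$.

\smallskip

If $l>m$ and all the $\tau_i$ are $1$, then
$\beta_{ij}\ge\alpha_{k_i-j}\ge\alpha_{k-j}$ for all $j<l$, so
$\pi_j\ge\alpha_{k-j}^h$. From (\ref{harmonic}) with $u_1=s+1$ and $u_2=k-m$
we obtain $\gamma_P\ll2^{-s}(s+1)^2/(l-m)^2$.

\smallskip

If $l>m$ and some $\tau_i$ is $0$, then $\omega\le1/l$, and
$\pi_j=\alpha_{j+1}^h$ for $j<l/2$. The exponential in $\gamma_P$ is
$\ll(m/l)^2$. Indeed, this is trivial if $l\le2m$, and otherwise it follows
from (\ref{harmonic}) with $u_1=m+1$ and $u_2=\lceil l/2\rceil$. So
$\gamma_P\ll2^{-s}m^2/l^3$.

\smallskip

Altogether,
$$\sum_{P:\ k\ge m-2}\gamma_P\ll\sum_{s\ge0}\frac{(2s+2)^h}{2^s}
\left(s+3+\sum_{l>m}\Big(\frac{(s+1)^2}{(l-m)^2}+\frac{m^2}{l^3}\Big)\right)
\ll1.$$
Now (\ref{mixture}) and (\ref{Dmax}) give $\Lambda(n)\ll m^{1/2}$ on
$\mathcal N_m$, while (\ref{mixture}), (\ref{Dq}) and Minkowski's inequality
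give $\sum_{n\in\mathcal N_m}\Lambda(n)^q\ll_qM^m$. We sum the last bound
over the $m$ with $M^{m-1}\le x$.
\end{proof}

\section{A probabilistic proof of Theorem \ref{main}}

The results of this section, up to Proposition \ref{transfer}, hold for
every $\bb$ and will be used again in Section 4. To control the gaps we draw
one point from each interval of a partition, as Ruzsa does in \cite{R}.

\begin{definition}
A weight $\nu:\N\to[0,1]$ is \emph{admissible} if $\sum_a\nu(a)=\infty$ and
$\nu(a)\ll_\e a^{1/h-1+\e}$ for every $\e>0$. We cut $\N$ into consecutive
intervals $J_1,J_2,\dots$, closing each one as soon as its total weight
reaches $1$, so that $1\le\nu(J_N)<2$. The random sequence of weight $\nu$
is $A=\{a_1,a_2,\dots\}$, where the $a_N\in J_N$ are independent and
$\PP(a_N=a)=\nu(a)/\nu(J_N)$.
\end{definition}

Clearly
\begin{equation}\label{count}
\frac12\sum_{a\le x}\nu(a)-1\le A(x)\le\sum_{a\le x}\nu(a)+1 .
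\end{equation}
A finite set $S$ is never contained in $A$ if it has two points in the same
interval, and otherwise $\PP(S\subseteq A)=\prod_{a\in S}\PP(a\in A)$. So,
for disjoint finite sets $S$ and $S'$,
\begin{equation}\label{negative}
\PP(S\subseteq A)\le\prod_{a\in S}\nu(a),\qquad
\PP(S\cup S'\subseteq A)\le\PP(S\subseteq A)\,\PP(S'\subseteq A).
\end{equation}

\begin{notation}
The weight of a vector is the product of the weights of its entries. Two
vectors are disjoint if no integer is an entry of both. For
$I\subseteq\{1,\dots,h\}$, let $\RR_I(n)$ be the set of vectors
$(y_i)_{i\in I}$ of distinct positive integers with
$\sum_{i\in I}b_iy_i=n$. We denote by $\lambda_I(n)$ its total weight and by
$r_I(n)$ the number of its members with all entries in $A$. If
$I=\emptyset$, both are $1$ for $n=0$ and $0$ for $n\ne0$.
\end{notation}

\begin{lemma}\label{short}
If $|I|<h$, then $\lambda_I(n)\ll(|n|+1)^{-1/(2h)}$.
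\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. Let $X$ be a power of $2$ and consider the
vectors whose largest entry is in $[X,2X)$. That entry is determined by its
position and the other entries. Taking $\e=1/(2h^2)$, the total weight of
these vectors is
$$\ll X^{1/h-1+\e}\big(X^{1/h+\e}\big)^{|I|-1}\le X^{-1/(2h)}.$$
There are none unless $2BX>|n|$, and we sum over these $X$.
\end{proof}

Representations which share an entry are not independent. We deal with them
by the argument of Cilleruelo, Kiss, Ruzsa and Vinuesa
\cite[Section 3]{CKRV}, which reduces the problem to disjoint
representations and to shorter sums. Here is the version for linear forms.

\begin{lemma}\label{disjoint}
Let $I\ne\emptyset$ and suppose that $r_{I\setminus\{i\}}(n')\le G$ for all
$i\in I$ and all $n'$. Let $\mathcal F\subseteq\RR_I(n)$ be a family of
vectors with entries in $A$ which has at most $g$ pairwise disjoint members.
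Then $|\mathcal F|\le h^2gG$.
\end{lemma}

\begin{proof}
A maximal subfamily of pairwise disjoint vectors uses at most $hg$ integers.
Every member of $\mathcal F$ has one of them, say $y$, in some position $i$.
For given $y$ and $i$ there are at most
$r_{I\setminus\{i\}}(n-b_iy)\le G$ such members.
\end{proof}

We also use the disjointness bound of Erd\H os and Tetali \cite{ET}. For a
family of vectors with distinct entries and total weight $\lambda$, it
follows from (\ref{negative}), by expanding $\lambda^g$, that
\begin{equation}\label{ET}
\PP(\text{some $g$ pairwise disjoint members have all their entries in }A)
\le\frac{\lambda^g}{g!}.
\end{equation}

\begin{lemma}\label{bounded}
With probability $1$, all the functions $r_I$ with $|I|<h$ are bounded.
\end{lemma}

\begin{proof}
Let $0<|I|<h$. By (\ref{ET}) and Lemma \ref{short}, the probability that $A$
contains $4h$ pairwise disjoint members of $\RR_I(n)$ is $O((|n|+1)^{-2})$.
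By the Borel--Cantelli lemma, almost surely this happens for finitely many
$n$ only. Each $r_I(n)$ has finite expectation, so it is almost surely
finite. Hence the number of pairwise disjoint members of $\RR_I(n)$ in $A$
is almost surely bounded in $n$. Now we apply Lemma \ref{disjoint} and
induction on $|I|$, starting from $r_\emptyset\le1$.
\end{proof}

\begin{proposition}\label{transfer}
Let $\nu$ be admissible. For each integer $n$, let $\RR(n)$ be a set of
representations of $n$, of total weight $\lambda(n)$, and let $r(n)$ be the
number of its members with all entries in $A$. Suppose that
$$\lambda(n)\ll\big(\log(|n|+2)\big)^{1/2}\qquad\text{and}\qquad
\sum_{|n|\le x}\lambda(n)^q\ll_qx\quad(q=1,2,\dots).$$
Then, with probability $1$, we have $r(n)\ll\log|n|/\log\log|n|$ as
$|n|\to\infty$ and $\sum_{|n|\le x}r(n)^q\ll_qx$ for $q=1,2,\dots$
\end{proposition}

\begin{proof}
Let $r^*(n)$ be the largest number of pairwise disjoint vectors among those
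counted by $r(n)$. By Lemmas \ref{disjoint} and \ref{bounded}, almost surely
$r(n)\ll r^*(n)$. So it suffices to prove both bounds for $r^*$.

\smallskip

Let $g=\lceil6\log|n|/\log\log|n|\rceil$. For large $|n|$, inequality
(\ref{ET}) gives
$$\PP(r^*(n)\ge g)\le\Big(\frac{e\lambda(n)}g\Big)^g
\le(\log|n|)^{-g/3}\le|n|^{-2},$$
and the first bound follows from the Borel--Cantelli lemma.

\smallskip

Now fix $q$ and let $x\ge2$. A \emph{configuration} is an ordered $q$-tuple
of pairwise disjoint members of the same set $\RR(n)$, with $|n|\le x$. Let
$Z$ be the number of configurations with all entries in $A$. Then
$$\sum_{|n|\le x}r^*(n)^q\ll_qx+Z,\qquad
\E(Z)\le\sum_{|n|\le x}\lambda(n)^q\ll_qx.$$

We estimate the variance of $Z$. By (\ref{negative}), the pairs of
configurations without common entries contribute at most $\E(Z)^2$ to
$\E(Z^2)$. To treat the other pairs, fix a configuration and let $S$ be the
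set of its $qh$ entries. Put
$$\mu(n)=\sum_{\substack{\bar y\in\RR(n)\\ \text{some }y_i\in S}}\
\prod_{i:\ y_i\notin S}\nu(y_i).$$
If we specify which entries of $\bar y$ are in $S$, and their values, we see
that $\mu(n)$ is at most a sum of $O_q(1)$ terms $\lambda_I(n-c)$, with
$|I|<h$ and $c$ independent of $n$. By Lemma \ref{short}, uniformly in $S$,
$$\mu(n)\ll_q1,\qquad\sum_{|n|\le x}\mu(n)\ll_qx^{1-1/(2h)}.$$
Using (\ref{negative}) again, the pairs formed by the fixed configuration
and another one which meets it contribute at most
$$\PP(S\subseteq A)\cdot q\sum_{|n|\le x}\mu(n)
\big(\lambda(n)+\mu(n)\big)^{q-1}\ll_q\PP(S\subseteq A)\,x^{1-1/(3h)}.$$
Therefore $\mathrm{Var}(Z)\ll_q\E(Z)\,x^{1-1/(3h)}\ll_qx^{2-1/(3h)}$, and
Chebyshev's inequality gives $\PP(Z>\E(Z)+x)\ll_qx^{-1/(3h)}$. This is
summable when $x$ runs over the powers of $2$. So, almost surely, the second
bound holds for these $x$, and then for all $x$ by monotonicity. Finally we
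intersect the events for $q=1,2,\dots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the weight of Definition \ref{weight}. It tends to $0$ by (\ref{size}),
so after replacing it by $0$ on the first few blocks it becomes admissible.
Both (\ref{size}) and Proposition \ref{expected} remain true. Let $A$ be the
random sequence of this weight and let $\RR(n)$ be the set of all the
representations of $n$. Then $\lambda(n)\le\Lambda(n)$, and Proposition
\ref{transfer} shows that (ii) and (iii) hold with probability $1$.

\smallskip

Part (i) holds for every choice of $A$. By (\ref{size}) and (\ref{count}),
$A(x)\asymp x^{1/h}$, and the points of $J_N$ are $\asymp N^h$ for $N\ge2$.
On the $k$-th block, $W_0$ has period $M^{\lceil k/2\rceil}$ and mean $1$.
So, for large $k$, any $\ell$ consecutive integers of this block have weight
at least
$$\frac{M^{k/h-k}}k\big(\ell-M^{\lceil k/2\rceil}\big).$$
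If this is less than $2$, then $\ell\ll kM^{k(1-1/h)}$, because $h\ge2$. A
whole block has weight greater than $2$, so for $N\ge2$ the interval $J_N$
meets at most two blocks, and these have $M^k\asymp N^h$. Hence
$|J_N|\ll N^{h-1}\log N$, and we finish by noting that
$a_{N+1}-a_N\le|J_N|+|J_{N+1}|$.
\end{proof}

\section{Sequences with $A(x)\gg(x/\log x)^{1/h}$}

For a matched vector no choice of phases gives (\ref{phase}), so we use a
smooth weight. Small integers then receive infinitely many representations
with very large entries. We get rid of them by alteration, deleting the
largest entry of each unwanted representation, as is done for $B_2[g]$
sequences in \cite{Ci} and for $B_3[g]$ sequences in \cite{CKRV}.

\smallskip

Let $\nu(a)=a^{1/h-1}(\log a)^{-1/h}$ for $a\ge3$ and $\nu(1)=\nu(2)=0$.
This weight is admissible. By (\ref{count}), its random sequence satisfies
$$A(x)\asymp\sum_{a\le x}\nu(a)\asymp(x/\log x)^{1/h}.$$

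\begin{definition}
Let $\RR(n)$ be the set of representations of $n$ whose entries are all at
most $(|n|+2)^{2h}$. An element of $A$ is \emph{bad} if, for some $n$, it is
the largest entry of a representation of $n$ which has all its entries in
$A$ and does not belong to $\RR(n)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{matched}]
Let $X=2^u$ with $u\ge1$. As in Lemma \ref{short}, for every $n$ the
representations of $n$ with largest entry in $[X,2X)$ have total weight
\begin{equation}\label{dyadic}
\ll\frac{X^{1/h-1}}{(\log X)^{1/h}}\Big(\frac X{\log X}\Big)^{(h-1)/h}
\ll\frac1u .
\end{equation}
The members of $\RR(n)$ have $|n|/(2B)<2^u\le(|n|+2)^{2h}$, and the sum of
$1/u$ over this range is bounded. Thus $\lambda(n)\ll1$, and Proposition
\ref{transfer} applies to the sets $\RR(n)$.

\smallskip

A bad element of $[X,2X)$ comes from an integer $n$ with
$|n|<(2X)^{1/(2h)}$. By (\ref{negative}) and (\ref{dyadic}), the expected
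number of such elements is $O(X^{1/(2h)})$. By Markov's inequality, there
are more than $X^{2/(3h)}$ of them with probability $O(X^{-1/(6h)})$. So,
almost surely, the number of bad elements up to $x$ is $O(x^{2/(3h)})$,
which is $o(A(x))$.

\smallskip

Let $A'$ be what is left of $A$ when the bad elements are deleted. Then
$A'(x)\gg(x/\log x)^{1/h}$. Every representation of $n$ with entries in $A'$
belongs to $\RR(n)$, so $r_{A',\bb}(n)\le r(n)$, and the required bounds are
those of Proposition \ref{transfer}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} S. Chen, On Sidon sequences of even orders,
\emph{Acta Arith.} 64 (1993), 325--330.

\bibitem{Ci} J. Cilleruelo, Probabilistic constructions of $B_2[g]$
sequences, \emph{Acta Math. Sin. (Engl. Ser.)} 26 (2010), 1309--1314.

\bibitem{CKRV} J. Cilleruelo, S. Z. Kiss, I. Z. Ruzsa and C. Vinuesa,
Generalization of a theorem of Erd\H os and R\'enyi on Sidon sequences,
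\emph{Random Structures Algorithms} 37 (2010), 455--464.

\bibitem{ET} P. Erd\H os and P. Tetali, Representations of integers as the
sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990), 245--261.

\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, Common and Sidorenko linear
equations, \emph{Q. J. Math.} 72 (2021), 1223--1234.

\bibitem{HR} H. Halberstam and K. F. Roth, \emph{Sequences}, revised
edition, Springer, 1983.

\bibitem{OB} K. O'Bryant, On the thickness of infinite generalized Sidon
sets, I and II, arXiv:2606.28651 and arXiv:2607.23795 (2026).

\bibitem{R} I. Z. Ruzsa, A converse to a theorem of Erd\H os and Fuchs,
\emph{J. Number Theory} 62 (1997), 397--402.

\bibitem{SW} A. Saad and J. Wolf, Ramsey multiplicity of linear patterns in
certain finite abelian groups, \emph{Q. J. Math.} 68 (2017), 125--140.

\bibitem{T} C. T\'afula, Infinite Sidon-type sets for zero-sum linear forms,
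arXiv:2607.20753 (2026).

\end{thebibliography}

\end{document}
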